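\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{parskip}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PR}{\mathbb P}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ha}{Ha}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{example}{Example}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Rank of the Group of Self-Points on an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

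\begin{document}
\maketitle

\begin{abstract}
Let $E/\Q$ be an elliptic curve of conductor $N$ without complex multiplication. Wuthrich conjectured that all relations among the self-points of $E$ come from degeneracy maps. We prove this when $N$ is large and the mod $\ell$ representations of $E$ are surjective at the large primes dividing $N$. In particular, the conjecture holds for all but finitely many semistable curves, and a positive answer to Serre's uniformity question gives it for all but finitely many curves.
\end{abstract}

\section*{INTRODUCTION}

Let $E/\Q$ be an elliptic curve without complex multiplication, let $N$ be its conductor, and fix a modular parametrisation
\[\phi:X_0(N)\to E\]
with $\phi(\infty)=O$. Every cyclic subgroup $C\subset E$ of order $N$ gives a point $(E,C)$ of $X_0(N)$. Its image $P_C\in E(\Q(C))$ is called a \emph{self-point}.

If $D\subset E$ is cyclic and its order is a proper divisor of $N$, then $\sum_{C\supset D}P_C$ is torsion. We call these the degeneracy relations. Wuthrich proposed in \cite{Wu} that there are no others.

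\begin{conjecture*}
Modulo torsion, every linear relation among the self-points follows from the degeneracy relations. Equivalently, the self-points generate a group of rank
\[\delta(N)=\prod_{\ell^k\|N}\big\lceil(1-\ell^{-2})\ell^k\big\rceil .\]
In particular, they all have infinite order.
\end{conjecture*}

Delaunay and Wuthrich \cite{DW} treated curves of prime conductor. In \cite{Wu}, Wuthrich found a self-point of infinite order whenever $j(E)\notin\frac12\Z$, and obtained the conjectured rank for semistable curves under further hypotheses. These proofs evaluate the $p$-adic logarithm of a self-point at a Tate parameter and then use the irreducibility of a Galois module. Related results of Harris \cite{Ha}, Breuer \cite{Br} and Buium and Poonen \cite{BP} concern a fixed parametrisation and points moving in an isogeny class.

There are two obstacles in the general case. If $j(E)$ is an integer, there is no Tate parameter at any prime. If the Galois image is small at a prime dividing $N$, the Galois module in question is reducible and may have repeated constituents, so that one point of infinite order does not determine the rank. Our main result deals with both. We write $\overline\rho_\ell$ for the Galois representation on $E[\ell]$.

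\begin{theorem*}
For every $B\ge5$ there is a constant $C(B)$ with the following property. If $N>C(B)$ and $\overline\rho_\ell$ is surjective for every prime $\ell>B$ dividing $N$, then the self-points of $E$ generate a group of rank $\delta(N)$.
\end{theorem*}

In the first two sections, we turn a relation among self-points into the vanishing of $p$-adic integrals of a cusp form, and we study its Fourier coefficients.

We then consider a large additive prime $p$. A relation forces the reduction of a $p$-adic modular function to vanish to order about $p^2$ at many points. Applying the operator $\theta$ repeatedly leads to a form of weight at most $2p+2$, which cannot have so many zeros. Counting zeros after reduction goes back to Coleman \cite{CoC}, and the lowering of the weight is the theorem of Ash--Stevens and Edixhoven \cite{AS,Ed}. The outcome is explicit. Let $i(E)$ be the index in $\SL_2(\Z/N\Z)$ of the group generated by $-1$ and the image of $\Gal(\overline\Q/\Q(\zeta_N))$.

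\begin{theorem*}
If $p^2\mid N$ for a prime $p\ge i(E)+20$, then the conjecture holds for $E$.
\end{theorem*}

In the remaining case, all large primes dividing $N$ are multiplicative. Here we start, as in \cite{DW,Wu}, from the logarithm at a Tate parameter. A relation forces many Fourier coefficients of $E$ in one arithmetic progression to vanish, as if $E$ had complex multiplication. We exclude this using Sturm's argument \cite{St} and the analytic estimates that Holowinsky and Soundararajan developed for mass equidistribution \cite{Ho,So,HS}.

The surjectivity hypothesis is known for semistable curves, for curves with a rational isogeny and in any family of quadratic twists, so the result is unconditional in these families. For $B=37$ the hypothesis can fail only if $E$ gives a rational point on the modular curve of a non-split Cartan normaliser of level $\ell>37$ \cite{Se72,Ma,BPR}. Serre's uniformity question asks whether one value of $B$ works for all $E$. Turcas \cite{Tu} deduces this from the Bombieri--Lang conjecture and reports that an unconditional proof has been announced by Alp\"oge. We use neither result.

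We do not prove the conjecture for every curve. Even given Serre's uniformity, finitely many curves are left over, and we have not computed $C(B)$.

\section{PRELIMINARIES}

We identify $\Gamma_0(n)\backslash\SL_2(\Z)$ with $\PR^1(\Z/n\Z)$ by taking bottom rows, and let $\GL_2(\Z/n\Z)$ act on the right. Let $W_n$ be the quotient of $\Q[\PR^1(\Z/n\Z)]$ by the sums over the fibres of the maps to $\PR^1(\Z/m\Z)$, where $m$ runs through the proper divisors of $n$. Then $W_{mn}=W_m\otimes W_n$ for coprime $m,n$, and $\dim W_n=\delta(n)$.

The $\GL_2(\Z/\ell^k\Z)$-module $\Q[\PR^1(\Z/\ell^k\Z)]$ is the sum of $W_1,W_\ell,\dots,W_{\ell^k}$, and a Borel subgroup has $k+1$ orbits on the projective line. Hence $W_n$ is absolutely irreducible under $\GL_2(\Z/n\Z)$. For squarefree $n$, double transitivity shows that it is absolutely irreducible under $\SL_2(\Z/n\Z)$.

Let $f=\sum a_nq^n$ be the newform of $E$. For $v=\sum v_\gamma[\gamma]$ we put
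\[f_v=\sum v_\gamma\,f|\gamma,\qquad \phi_v(x)=\sum v_\gamma\,\phi(\gamma x)\in E(\overline\Q)\otimes\Q\quad\text{for }x\in X(N)(\overline\Q).\]
As $f$ is new, $f_v$ depends only on the class of $v$ in $W_N$. The same holds for $\phi_v$, since the cusps map to torsion points by the Manin--Drinfeld theorem. Choose $x\in X(N)$ above $j(E)$. The self-points are the points $\phi(\gamma x)$, so the conjecture says that
\[U=\{v\in W_N:\phi_v(x)=0\}\]
is zero. This statement does not depend on $x$.

Let $S$ be the group of those $g\in\SL_2(\Z/N\Z)$ for which $gx$ is conjugate to $x$ over $\Q(\zeta_N)$. Its index is $i=i(E)$. The maps $x\mapsto\phi(\gamma x)$ are defined over $\Q(\zeta_N)$, so
\begin{equation}\label{galois}
\phi_{vg}(x)=\phi_v(gx)=0\qquad\text{for all }v\in U,\ g\in S.
\end{equation}
Thus $U$ is stable under $S$.

\begin{lemma}\label{group}
Let $r^k\|N$ with $r$ prime. If $r>i$, or if $r\ge7$ and $\overline\rho_r$ is surjective, then $S$ contains the factor $\SL_2(\Z/r^k\Z)$.
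\end{lemma}

\begin{proof}
If $r>i$, every $r$-subgroup meets $S$ in a subgroup of index less than $r$, and so lies in $S$. Such subgroups generate $\SL_2(\Z/r^k\Z)$. In the second case, $\PSL_2(\F_r)$ is a composition factor of $S$ and is not a subquotient of $\SL_2(\Z/\ell^j\Z)$ for any prime $\ell\ne r$. Hence $S\cap\SL_2(\Z/r^k\Z)$ maps onto $\PSL_2(\F_r)$, and it is the whole factor by \cite[IV.3.4]{Se68}.
\end{proof}

When working at a prime $p$, we fix an isomorphism $\C\cong\C_p$ and normalise the valuation by $\val(p)=1$. We use the abelian integral, defined by the $p$-adic logarithm of the Jacobian. It is functorial and vanishes on torsion divisors. Therefore
\begin{equation}\label{integral}
\phi_v(y)=0\quad\Longrightarrow\quad\int_\infty^yf_v\,\frac{dq}q=0 .
\end{equation}
On an open disc, the abelian integral is computed by termwise integration. On an open annulus with parameter $t$, the abelian integral of an exact differential $dF$ has the form $F+c_1+c_2\val(t)$ for constants $c_1,c_2$. For these facts see \cite[Proposition 7.3]{Sto} and \cite[\S3]{KRZB}.

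\section{FOURIER COEFFICIENTS AT THE CUSPS}

Let $M$ be a divisor of $N$ coprime to $N/M$. We embed $W_M$ in $W_N$ by $v\mapsto v\otimes(0:1)$. For $v\in W_M$, the form $f_v$ is a combination of the $f|\gamma$ with $\gamma\in\Gamma_0(N/M)$. It has level $\Gamma(M)\cap\Gamma_0(N/M)$, and we write
\[f_v=\sum_{n\ge1}c_v(n)q^{n/M}.\]
For $a\in(\Z/M\Z)^\times$, put $v^{(a)}=v\cdot\diag(1,a)$ and let $\sigma_a$ be the automorphism $\zeta_M\mapsto\zeta_M^a$. By Shimura's reciprocity law (see \cite{BN}), the $c_v(n)$ lie in $\Q(\zeta_M)$ and
\begin{equation}\label{shimura}
\sigma_a(f_v)=f_{v^{(a)}}.
\end{equation}

\begin{lemma}\label{mult}
If $m$ is coprime to $nM$, then $c_v(mn)=a_m\,\sigma_m(c_v(n))$.
\end{lemma}

\begin{proof}
Define $T_m$ at level $\Gamma(M)\cap\Gamma_0(N/M)$ using coset representatives congruent to $\diag(1,m)$ modulo $M$. The same matrices define $T_m$ at level $\Gamma_0(N)$. Moving them past $\gamma\in\Gamma_0(N/M)$ conjugates $\gamma$ by $\diag(1,m)$ modulo $M$. Hence $T_mf_v=a_mf_{v^{(m)}}$. We now compare the coefficients of $q^{n/M}$ and use \eqref{shimura}.
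\end{proof}

\begin{lemma}\label{primitive}
Let $p$ be a prime not dividing the order of $\GL_2(\Z/M\Z)$, and let $L\subset W_M$ be the $\Z_{(p)}$-lattice spanned by $\PR^1(\Z/M\Z)$. If $v\in L\setminus pL$, then the $c_v(n)$ are $p$-integral and not all divisible by $p$. In particular, $f_v\neq0$ for every non-zero $v\in W_M$.
\end{lemma}

\begin{proof}
Through the canonical subgroup, our forms restrict to the ordinary locus of a modular curve of level prime to $p$, compatibly with the action of $\Gamma_0(N/M)$. This locus has irreducible reduction. By the $q$-expansion principle \cite{Ka73}, the action preserves both integrality and vanishing modulo each prime above $p$. Hence $v\mapsto f_v\bmod p$ is defined on $L/pL$, and its kernel is stable under $\SL_2(\Z/M\Z)$. By \eqref{shimura} the kernel is stable under $\GL_2(\Z/M\Z)$. Since $p$ does not divide the order of this group, $L/pL$ is irreducible. As $f\not\equiv0\pmod p$, the kernel is zero.
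\end{proof}

We also need a formula for the Atkin--Lehner operators. Let $Q$ be a divisor of $N$ coprime to both $N/Q$ and $M$, and put $e_b=(1:b)\in W_Q$. Given $b$, choose an integer $b'$ with $b'\equiv b\pmod Q$ and $b'\equiv0\pmod{N/Q}$.

\begin{lemma}\label{AL}
Let $\epsilon_Q=\pm1$ be the Atkin--Lehner eigenvalue of $f$. For $v\in W_M$ we have
\[f_{e_b\otimes v}(\tau)=\epsilon_Q\,Q^{-1}f_{v^{(1/Q)}}\Big(\frac{\tau+b'}Q\Big).\]
\end{lemma}

\begin{proof}
Take $\gamma_0\in\SL_2(\Z)$ congruent to $(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix})$ modulo $Q$ and to $1$ modulo $N/Q$. Then $\gamma_0\diag(Q,1)$ is an Atkin--Lehner matrix, so $(f|\gamma_0)(\tau)=\epsilon_QQ^{-1}f(\tau/Q)$. Represent a point $(c:d)$ of $\PR^1(\Z/M\Z)$ by a matrix $\gamma\equiv1\pmod{N/M}$. Then $e_b\otimes(c:d)$ is represented by $\gamma_0\gamma(\begin{smallmatrix}1&b'\\0&1\end{smallmatrix})$. Finally, $\diag(1,Q)\gamma=\gamma'\diag(1,Q)$, where $\gamma'\in\Gamma_0(N/M)$ represents $(Qc:d)$.
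\end{proof}

\section{THE ADDITIVE CASE}

The aim of this section is the explicit criterion of the introduction.

\begin{theorem}\label{additive}
If $p^2\mid N$ for a prime $p\ge i+20$, then $U=0$.
\end{theorem}

We suppose that $U\ne0$. We may take $p$ to be the largest prime whose square divides $N$. Then $p\ge23$ and $N=p^2MR$, where the primes dividing $M$ are less than $p$ and $R$ is a squarefree product of primes greater than $p$. Note that $p$ does not divide the order of $\GL_2(\Z/M\Z)$. Let $L$ be the lattice of Lemma \ref{primitive} and let $\chi$ be the Legendre symbol modulo $p$. We begin by choosing a convenient relation, taking $Q=p^2$ in the notation above.

\begin{lemma}\label{vector}
The space $U$ contains a vector
\[v=e_0\otimes v_1+\sum_{a=1}^{p-1}\chi(a)\,e_{pa}\otimes v_2\]
with $v_1,v_2\in L$ and $v_1\notin pL$. It is fixed by the lower triangular subgroup of $\SL_2(\Z/p^2\Z)$.
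\end{lemma}

\begin{proof}
By Lemma \ref{group}, $U$ is stable under $\SL_2(\Z/p^2R\Z)$. Hence $U=U_1\otimes W_R$ for a non-zero subspace $U_1\subset W_{p^2}\otimes W_M$ which is stable under $\SL_2(\Z/p^2\Z)$.

Let $\zeta$ be a primitive $p^2$-th root of unity. The rule $e_b\mapsto\zeta^b$ identifies the span of the $e_b$ in $W_{p^2}$ with $\Q(\zeta)$. The matrix $T=(\begin{smallmatrix}1&1\\0&1\end{smallmatrix})\in\SL_2(\Z/p^2\Z)$ acts on this span as $\zeta$ and fixes the remaining points of the projective line. It acts non-trivially on $U_1$, because its conjugates generate $\SL_2(\Z/p^2\Z)$ and $W_{p^2}$ has no invariant vector. Hence
\[U_0=U_1\cap(\Q(\zeta)\otimes W_M)\supset U_1(T-1)\]
is a non-zero $\Q(\zeta)$-vector space.

The diagonal matrices act on $\Q(\zeta)$ by the automorphisms $\zeta\mapsto\zeta^{a^2}$. Their fixed field is $\Q(\mathfrak g)$, where $\mathfrak g=\sum\chi(a)\zeta^{pa}$. By Galois descent, $U_0$ contains a non-zero vector $1\otimes v_1+\mathfrak g\otimes v_2$. Since $\mathfrak g^2=\pm p$, multiplication by a power of $\mathfrak g$ gives $v_1,v_2\in L$ and $v_1\notin pL$. A lower triangular matrix sends $e_{pa}$ to $e_{pau^2}$ for some unit $u$ independent of $a$, which gives the last assertion.
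\end{proof}

Put $\eta(z)=\epsilon_{p^2}\,p^2f_v(p^2z)$ and $w_j=v_j^{(1/p^2)}$. The form $\eta$ has level $\Gamma(MR)\cap\Gamma_0(p^2)$. By Lemma \ref{AL}, its coefficient at $q^{n/M}$ is
\[c(n)=c_{w_1}(n)\pm\chi(n)\,\mathfrak g\,c_{w_2}(n).\]
By Lemma \ref{primitive}, we can choose $\C\cong\C_p$ so that $\eta$ and $f_{w_1}$ have integral expansions with the same non-zero reduction. As $a_p=0$, Lemma \ref{mult} gives
\begin{equation}\label{depleted}
c(n)=0\qquad\text{for }p\mid n.
\end{equation}

Let $X=X(3MR)$, let $\overline X$ be its smooth reduction, and let $D$ be its degree over $X(1)$. Let $Y$ be the curve of level $\Gamma(3MR)\cap\Gamma_0(p^2)$. We denote the Hasse invariant by $\Ha$ and the valuation of a lift of it, truncated at $1$, by $h$. Consider the wide open subspaces
\[\cW=\Big\{h<\frac1{p+1}\Big\}\subset\cW'=\Big\{h<\frac p{p+1}\Big\}\subset X.\]
We use the following facts about canonical subgroups, from \cite[Chapter 3]{Ka73} and \cite[\S3]{Bu}.
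\begin{itemize}
\item The canonical subgroup of order $p^2$ gives a section $\iota:\cW\to Y$ with $\iota(\infty)=\infty$. We regard $\eta$ as a form on $\cW$ through $\iota$.
\item Division by the canonical subgroup of order $p$ gives a map $\Psi:\cW'\to X$, which is $q\mapsto q^p$ near $\infty$. Up to an isomorphism it lifts Frobenius, so it permutes the residue classes. It restricts to a finite flat map $\cW\to\cW'$ of degree $p$. The composite of $\iota$ with the map $Y\to X$, $z\mapsto p^2z$, is $\Psi^2$.
\item A non-cuspidal point $x'\in X$ has at least $p^2$ preimages in $\cW$ under $\Psi^2$. They lie in one residue class and satisfy $h=p^{-2}\min(h(x'),\frac p{p+1})$.
\end{itemize}

The next lemma is Coleman's argument from \cite{CoO}.

\begin{lemma}\label{exact}
There is an analytic function $F$ on $\cW$ with $dF=\eta\,dq/q$. It has norm $1$ on the ordinary locus, and its reduction $\overline F$ is a non-constant rational function on $\overline X$.
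\end{lemma}

\begin{proof}
The spaces $H^1_{\rm dR}(\cW)$ and $H^1_{\rm dR}(\cW')$ have the same finite dimension \cite[\S4]{CoR}. The composite of $\Psi^*$ with the trace is multiplication by $p$, so the trace is an isomorphism between them. By \eqref{depleted}, the trace of $\eta\,dq/q$ has zero $q$-expansion, and so vanishes. Thus $\eta\,dq/q$ is exact. Its primitive vanishing at $\infty$ has expansion $M\sum_{p\nmid n}c(n)n^{-1}q^{n/M}$, which is integral with non-constant reduction. The rest follows from the $q$-expansion principle.
\end{proof}

Write $x$ as the class of a point $\tau$ of the upper half-plane. Let $\Sigma\subset X$ consist of the classes of $g\tau$ for those $g\in\SL_2(\Z)$ which reduce into $S$. Since $j(E)\ne0,1728$, we have $\#\Sigma\ge D/i$. The group $\Gamma(3MR)$ reduces into $S$. Therefore \eqref{galois} and \eqref{integral} show that
\begin{equation}\label{marked}
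\int_\infty^{\iota(y)}\eta\,\frac{dq}q=0\qquad\text{for all }y\in\cW\text{ with }\Psi^2(y)\in\Sigma.
\end{equation}
For $\xi\in\overline X(\overline\F_p)$, let $n_\xi$ be the number of points of $\Sigma$ whose preimages reduce to $\xi$. Then $\sum n_\xi=\#\Sigma$. If $\xi$ is not a cusp then $n_\xi\le3$, because $\overline X\to\overline{X(1)}$ has ramification index at most $3$ away from the cusps.

\begin{lemma}\label{zeros}
Suppose $n_\xi>0$. Then $\overline F$ is regular at $\xi$. The order of vanishing of $\overline F-\overline F(\xi)$ at $\xi$ is at least $n_\xi p^2$ if $\xi$ is ordinary or a cusp, and at least $p^2-14p$ if $\xi$ is supersingular.
\end{lemma}

\begin{proof}
In the first case, $F$ is an integral power series on the residue disc and differs from the abelian integral by a constant. By \eqref{marked} it takes one value at $n_\xi p^2$ points, and the claim follows from Weierstrass preparation.

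Now let $\xi$ be supersingular. Choose a parameter $t$ on its residue disc with $\val(t)=h$ wherever $h<1$. Put $\rho=\frac1{2(p+1)}$, so that $\cW$ meets the disc in the annulus $0<\val(t)<2\rho$. By \eqref{marked}, the function $F$ takes one value $b$ at $p^2$ points of a circle $\val(t)=r$ with $r\le\frac1{p(p+1)}$. Write $F-b=\sum_{k\in\Z}\beta_kt^k$. For $k\ne0$, the coefficient $\beta_k$ is integral and reduces to the corresponding Laurent coefficient of $\overline F$.

We first bound the negative part of this series. As $p^2\|N$, the Fourier coefficients of $f$ at all cusps have valuation at least $-2$, by \cite[Theorem 1.3]{CNS}. Hence $p^2f_v$ has integral expansions at all cusps. The symmetric functions of its translates are then integral forms of level one, so $p^2f_v$ takes integral values on curves with good reduction and their N\'eron differentials. We pass from $p^2f_v$ to $\eta$ along an isogeny of degree $p^2$, which multiplies N\'eron differentials by a divisor of $p^2$. So $\eta$ has valuation at least $-4$ on the annulus. By the Kodaira--Spencer isomorphism, so does $dF/dt$. Letting $\val(t)$ tend to $2\rho$, we get $\val(k\beta_k)+2k\rho\ge-4$. Since $\val(k)\le1+|k|\rho$ for $k\neq0$, it follows that
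\begin{equation}\label{growth}
\val(\beta_k)+k\rho\ge-5\qquad\text{for }k<0.
\end{equation}

Let $k_1$ and $k_2$ be the least and greatest indices at which $\val(\beta_k)+kr$ is minimal. The zeros on the circle give $k_2-k_1\ge p^2$. Suppose that $\beta_k$ is a unit for some $k\ne0$ with $k<p^2$. Then
\[\val(\beta_{k_1})+k_1r=\val(\beta_{k_2})+k_2r\le kr\le1.\]
If $k_1<0$, comparison with \eqref{growth} gives $k_1(\rho-r)\ge-6$. So in every case
\[k_1\ge-\frac{12p(p+1)}{p-2}\ge-14p,\]
and $k_2\ge p^2-14p>0$. Now $\beta_{k_2}$ is integral, so $k_2r\le kr$. Hence $k\ge p^2-14p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
We use the operator $\theta=q\,d/dq$ on modular forms modulo $p$, as in \cite{Ka77}. It raises the weight by $p+1$, lowers orders of vanishing by at most one, and commutes with changes of level structure.

The reduction $\overline f$, multiplied by a power of $\Ha$, is an eigenform of level $\Gamma_0(MR)$. By \cite[Theorem 3.4]{Ed}, there are an integer $a$ and an eigenform $g$ of the same level and of weight at most $p+1$ such that $\overline f$ and $\theta^ag$ have the same eigenvalues at all primes other than $p$. The representation $\overline\rho_p$ is irreducible by Lemma \ref{group}, so we may take $g$ normalised. The expansion of $\overline f$ is supported on integers prime to $p$. Therefore $\theta^j\overline f$ and $\theta g$ have the same $q$-expansion for some $j$ with $0\le j\le p-2$.

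The reduction $\overline\eta$ is a linear combination of translates of $\overline f$. Taking the same combination of translates of $\theta g$, we obtain a holomorphic form $g'$ on $\overline X$, of weight at most $2p+2$, with
\[\theta^j\overline\eta=\Ha^e\cdot g'\qquad\text{for an integer}\qquad e\le\frac{2+(p-2)(p+1)}{p-1}=p.\]
By \eqref{depleted}, $g'$ is not zero.

The zeros of $\Ha$ are simple. So in passing from $\overline F-\overline F(\xi)$ to $g'$, the order at $\xi$ drops by at most $1+j+p<2p$. By Lemma \ref{zeros}, $g'$ vanishes at every $\xi$ to order at least $n_\xi(p^2-16p)/3$. A non-zero form of weight $k$ on $\overline X$ has $kD/12$ zeros, and so
\[\frac Di\cdot\frac{p^2-16p}3\le\frac{(2p+2)D}{12}.\]
This gives $p-16\le i$, which is a contradiction.
\end{proof}

\section{THE MULTIPLICATIVE CASE}

We now turn to conductors which are squarefree apart from a bounded factor.

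\begin{theorem}\label{multiplicative}
Let $N=MR$, where $R$ is squarefree and coprime to $M$, and suppose that $S$ contains $\SL_2(\Z/R\Z)$. If $U\ne0$, then $R$ is bounded in terms of $M$.
\end{theorem}

Throughout this section we assume these hypotheses and take $R$ large. Implied constants depend only on $M$, and on $\varepsilon$ where it appears. Let $p$ be the largest prime factor of $R$ and let $\omega$ be the number of its prime factors.

The curve $E$ has multiplicative reduction at $p$. We may therefore choose $x$ in the disc $|q^{1/N}|_p<1$ around $\infty$ on $X(N)$. Its coordinate $s$ is an $N$-th root of the Tate parameter, so $|s|_p^R\le p^{-1/M}$. We have $U=W_R\otimes U'$ for a non-zero subspace $U'\subset W_M$. Choose $u\ne0$ in $U'$ and put
\[v=u^{(1/R)},\qquad g=f_v=\sum c(n)q^{n/M}.\]
By Lemma \ref{primitive}, $g\ne0$. Since $p$ is unramified in $\Q(\zeta_M)$, we can scale $u$ by a power of $p$ so that $\max|c(n)|_p=1$.

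\begin{lemma}\label{progression}
For every $m$ prime to $p$, we have
\begin{equation}\label{key}
\sum_{\substack{n\ge1\\ n\equiv m\ (\mathrm{mod}\ R)}}\frac{c(n)}n\,s^n=0 .
\end{equation}
Moreover, $|c(n)|_p<1$ for all $n<R$.
\end{lemma}

\begin{proof}
All the vectors $e_b\otimes u$ with $b\in\Z/R\Z$ lie in $U$. By Lemma \ref{AL} and \eqref{integral}, we have $\sum_nc(n)(\zeta s)^n/n=0$ for every $R$-th root of unity $\zeta$. Fourier inversion gives \eqref{key}.

The denominators in \eqref{key} are units. If $m<R$, the first term is that with $n=m$, and so $|c(m)|_p<1$. The automorphism $\sigma_p$ preserves $|\cdot|_p$, so Lemma \ref{mult} extends this inequality to the multiples of $p$ below $R$.
\end{proof}

\begin{lemma}\label{omega}
We have $\omega\ll1$.
\end{lemma}

\begin{proof}
We follow Sturm \cite{St}. For a non-zero form with coefficients in a number field, let its \emph{order} be the least exponent of $q$ whose coefficient has maximal $p$-adic absolute value. The order is additive in products, and it is at most $k/12$ for a form of level one and weight $k$. The group $\Gamma=\Gamma(M)\cap\Gamma_0(R)$ has index
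\[\mu\le M^3R\prod_{r\mid R}(1+r^{-1})\le M^3R\,(\omega+1),\]
where $r$ runs over primes. Hence the orders of the forms $g|\gamma$, for $\gamma\in\Gamma\backslash\SL_2(\Z)$, have sum at most $\mu/6$.

By Lemma \ref{progression}, $g$ has order at least $R/M$. Let $Q\mid R$ with $Q\equiv1\pmod M$. The $Q$ points $e_b\in\PR^1(\Z/Q\Z)$ give translates of $g$, which by Lemma \ref{AL} are the forms $\pm Q^{-1}g((\tau+b')/Q)$. Together they contribute at least $R/M$. Different pairs $(Q,b)$ give different points of $\PR^1(\Z/R\Z)$, and so different cosets.

Any $\varphi(M)$ prime factors of $R$ contain a non-empty subset whose product is $1$ modulo $M$. So there are at least $2^{\lfloor\omega/\varphi(M)\rfloor}$ choices of $Q$. We conclude that $2^{\lfloor\omega/\varphi(M)\rfloor}\le M^4(\omega+1)/6$.
\end{proof}

Next, we compare the coefficients of $g$ with those of $f$.

\begin{lemma}\label{class}
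There are a class $a\in(\Z/M\Z)^\times$ and a positive integer $d\ll1$ dividing a power of $M$ such that
\[|a_n|_p\le|c(dn)|_p\qquad\text{for all }n\equiv a\pmod M.\]
\end{lemma}

\begin{proof}
Let $\pi$ be the automorphic representation of $f$. Consider the vectors in $\pi$ which are fixed by the principal congruence subgroup of level $M$ at the primes dividing $M$ and are new at all other primes. They give a space $V\subset S_2(\Gamma(M)\cap\Gamma_0(R))$ containing $g$. By uniform admissibility \cite{Be}, the dimension $\nu$ of $V$ is bounded in terms of $M$.

For a prime $\ell\mid M$, the operator $U_\ell:\sum b(n)q^{n/M}\mapsto\sum b(\ell n)q^{n/M}$ is a Hecke operator at the primes dividing $M$, so it preserves $V$. It does not increase $\sup|b(n)|_p$, and therefore its characteristic polynomial is $p$-integral. Thus $c(\ell^\nu n)$ is a $p$-integral combination of the $c(\ell^jn)$ with $j<\nu$.

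Write the least index at which $c$ is a unit as $dn_0$, where $d$ divides a power of $M$ and $n_0$ is prime to $M$. By the above, $d\le M^\nu$. Let $a$ be the class of $n_0$. Lemma \ref{mult} gives $|\sigma_a(c(d))|_p\ge1$, and also $c(dn)=a_n\sigma_a(c(d))$ for all $n\equiv a\pmod M$.
\end{proof}

The last ingredient is a lower bound for the coefficients in this progression, in a range just beyond $R$. Put $\lambda(n)=a_n/\sqrt n$ and
\[\Pi=\prod_{\ell\le R}\Big(1+\frac{\lambda(\ell)^2}\ell\Big)\ge1,\]
where $\ell$ runs over primes. Fix a smooth non-zero function $w$ with $0\le w\le1$ and support in $[1,2]$.

\begin{lemma}\label{lower}
There is a number $\kappa\asymp\Pi/\log R$ such that for all $Z\ge R$ and $0<\varepsilon<1$,
\[A(Z):=\sum_{\substack{n\equiv a\ (\mathrm{mod}\ M)\\(n,R)=1}}\lambda(n)^2\,w(n/Z)=\kappa Z+O\Big(\frac{(ZR)^{1/2}}{(\log R)^{1-\varepsilon}}\Big).\]
\end{lemma}

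\begin{proof}
We detect the congruence with characters $\psi$ modulo $M$. With the Euler factors at $N$ removed on the right, we have
\[\sum_{(n,N)=1}\frac{\lambda(n)^2\psi(n)}{n^z}=\frac{L^{N}(z,\psi)\,L^{N}(z,\Sym^2f\otimes\psi)}{L^{N}(2z,\psi^2)}.\]
By Lemma \ref{omega}, the product of the removed factors is bounded above and below for $\operatorname{Re}z\ge\frac12$. As $E$ has no complex multiplication, $L(z,\Sym^2f\otimes\psi)$ is entire. Its conductor is $\asymp R^2$ and its local parameters have absolute value at most $1$.

For such $L$-functions, Soundararajan \cite[Theorem 1]{So} bounds the central value by $O(\mathcal C^{1/4}(\log\mathcal C)^{\varepsilon-1})$, where $\mathcal C$ is the analytic conductor. Applying this to vertical shifts, we obtain
\[L(z,\Sym^2f\otimes\psi)\ll\frac{R^{1/2}|z|^{3/4}}{(\log R)^{1-\varepsilon}}\qquad\text{for }\operatorname{Re}z=\tfrac12.\]
We apply Mellin inversion and move the contour to this line, where the Dirichlet $L$-functions contribute only a power of $|z|$. This gives the error term. The only pole is at $z=1$ for the trivial character, and it gives $\kappa Z$ with $\kappa\asymp L(1,\Sym^2f)$.

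It remains to estimate this value (compare \cite{HS}). The function $L(z)=L(z,\Sym^2f)$ has no zero within $c/\log R$ of $1$, for a constant $c>0$, by \cite{GHL} and \cite[Theorem 5.44]{IK}. Put $z_0=1+1/\log R$. For $1\le z\le z_0$, the Hadamard product gives
\[\frac{L'}L(z)=\sum_\varrho\operatorname{Re}\frac1{z-\varrho}+O(\log R),\]
where $\varrho$ runs over the non-trivial zeros. By the zero-free region, each term is non-negative and at most a constant times its value at $z_0$. The Euler product gives $(L'/L)(z_0)\ll\log R$, so $L'/L\ll\log R$ on the whole interval. Therefore
\[L(1)\asymp L(z_0)\asymp\exp\sum_{\ell\le R}\frac{\lambda(\ell)^2-1}\ell\asymp\frac\Pi{\log R}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiplicative}]
Let $\mathcal P$ be the set of primes $\ell<p/d$ with $\ell\equiv a\pmod M$. For $\ell\in\mathcal P$, Lemmas \ref{progression} and \ref{class} show that $p\mid a_\ell$. Hasse's bound then gives $a_\ell=0$. Let $\lambda_2(n)$ be $0$ if some prime of $\mathcal P$ divides $n$ exactly once, and $1$ otherwise. This function is multiplicative, and by Lemma \ref{mult},
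\begin{equation}\label{sifted}
\lambda_2(n)=0\quad\Longrightarrow\quad c(n)=0.
\end{equation}
Put $\alpha=1/\varphi(M)$. Since $p\ge R^{1/\omega}$ and $\omega,d\ll1$, we have
\begin{equation}\label{mertens}
\sum_{\ell\in\mathcal P}\frac1\ell=\alpha\log\log R+O(1).
\end{equation}

Let $K=\lceil(\log R)^{\alpha/2}\rceil$, $Z=KR$ and $\varepsilon=\alpha/8$. The error term in Lemma \ref{lower} is then $O(Z(\log R)^{-1-\alpha/8})$. So for large $R$,
\begin{equation}\label{below}
A(Z)\gg\frac{Z\,\Pi}{\log R}.
\end{equation}

Let $n$ give a non-zero term of $A(Z)$, and put $m=dn$. Then $p\nmid m$ and $m\le2dKR$. We claim that there is an integer $k$ with
\begin{equation}\label{neighbour}
0<|k|\le2dK,\qquad m+kR\ge1,\qquad\lambda_2(m+kR)=1.
\end{equation}
Suppose not. By \eqref{sifted}, every non-zero term of \eqref{key} other than that of index $m$ then has index greater than $m+KR$. Hence
\[|a_n|_p\le|c(m)|_p\le|s|_p^{KR}\le p^{-K/M}\le R^{-K/(M\omega)}.\]
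On the other hand, $a_n$ is a non-zero integer with $|a_n|\le2n\le4KR$. As $K$ tends to infinity with $R$, this is impossible for large $R$, and the claim follows.

Let $\lambda_1(m)=\lambda(m')^2$, where $m'$ is the largest divisor of $m$ prime to $M$. With $y=2dZ$, the claim gives
\[A(Z)\le\sum_{0<|k|\le2dK}\ \sum_{\substack{m\le y\\ m+kR\ge1}}\lambda_1(m)\,\lambda_2(m+kR).\]
Both $\lambda_1$ and $\lambda_2$ are multiplicative and bounded by the divisor function $\tau_4$. For such functions, Holowinsky \cite[Theorem 2]{Ho} (see also \cite[Theorem 2]{He}) shows that, uniformly for $1\le|l|\le y$,
\[\sum_{m\le y}|\lambda_1(m)\lambda_2(m+l)|\ll\frac{\tau_2(|l|)\,y}{(\log y)^{2-\varepsilon}}\prod_{\ell\le y}\Big(1+\frac{|\lambda_1(\ell)|}\ell\Big)\Big(1+\frac{|\lambda_2(\ell)|}\ell\Big).\]
By \eqref{mertens}, the product is $\ll\Pi\,(\log R)^{1-\alpha}$. By Lemma \ref{omega}, the sum of $\tau_2(|k|R)$ over our range of $k$ is $\ll K\log K$. Therefore
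\[A(Z)\ll K\log K\cdot\frac{Z\,\Pi}{(\log R)^{1+\alpha-\varepsilon}}\ll\frac{Z\,\Pi}{(\log R)^{1+\alpha/4}}.\]
For large $R$ this contradicts \eqref{below}.
\end{proof}

\section{THE GROUP OF SELF-POINTS}

The two cases together give the main result.

\begin{theorem}\label{main}
For every $B\ge5$ there is a constant $C(B)$ with the following property. Let $E/\Q$ be an elliptic curve without complex multiplication, of conductor $N>C(B)$, such that $\overline\rho_\ell$ is surjective for every prime $\ell>B$ dividing $N$. Then all self-points of $E$ have infinite order, and they generate a group of rank $\delta(N)$.
\end{theorem}

\begin{proof}
No ninth power of a prime divides $N$. So the part of $N$ supported on the primes up to $B$ is bounded, and Lemma \ref{group} gives $i\le I$ for a constant $I$ depending only on $B$.

Suppose that $U\ne0$. Write $N=MR$, where $M$ is the part of $N$ supported on the primes less than $I+20$. Then $M$ is bounded in terms of $B$. By Theorem \ref{additive}, $R$ is squarefree, and by Lemma \ref{group}, $S$ contains $\SL_2(\Z/R\Z)$. Theorem \ref{multiplicative} now bounds $R$, and hence $N$, in terms of $B$.

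Thus $U=0$ for large $N$, and the rank is $\dim W_N=\delta(N)$. Every point of $\PR^1(\Z/N\Z)$ is non-zero in $W_N$, so no self-point is torsion.
\end{proof}

\begin{corollary}\label{families}
The conjecture holds for all but finitely many curves in each of the following families of elliptic curves over $\Q$ without complex multiplication:
\begin{enumerate}
\item the semistable curves;
\item the curves with a non-trivial cyclic isogeny over $\Q$;
\item the quadratic twists of a given curve.
\end{enumerate}
If Serre's uniformity question over $\Q$ has a positive answer, then the conjecture has at most finitely many exceptions altogether.
\end{corollary}

\begin{proof}
We can take $B=7$ in the first family by \cite[Theorem 4]{Ma}, and $B=37$ in the second by \cite{Le}. In the third, a suitable $B$ exists by \cite{Se72}, since twisting does not affect the surjectivity of $\overline\rho_\ell$ for $\ell\ge5$. Serre's uniformity would provide one $B$ for all curves. In each case Theorem \ref{main} leaves only curves of bounded conductor, and these are finite in number.
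\end{proof}

\section{EXAMPLES}

We finish with one example for each of the two obstacles described in the introduction. In the first, the Galois module $W_N$ has a repeated constituent.

\begin{example}
Let $a,b$ be coprime non-zero integers with $a\equiv-1\pmod4$ and $32\mid b$. The curve
\[E:y^2=x(x-a)(x+b)\]
is semistable, and $N$ is the product of the primes dividing $ab(a+b)$. Its $2$-torsion is rational, so as a Galois module $W_N$ is the sum of two copies of $W_{N/2}$. By Corollary \ref{families}, the self-points generate a group of rank $N$ for all but finitely many of these curves. In particular, if $C$ is cyclic of order $N/2$, any two of the three self-points attached to subgroups containing $C$ are independent in $E(\Q(C))$.
\end{example}

In the second, there is no Tate parameter at any prime.

\begin{example}
The curve
\[y^2=x^3+x^2+x+1\]
has conductor $128$, $j$-invariant $128$ and a rational point of order $2$. Let $p>37$ be prime and let $E$ be its twist by $(-1)^{(p-1)/2}p$, so that $N=128p^2$. By \cite{Le} and Lemma \ref{group}, we have
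\[i(E)\le\tfrac12\,\#\SL_2(\Z/128\Z)=786432.\]
By Theorem \ref{additive}, the self-points of $E$ generate a group of rank $96(p^2-1)$ for every prime $p>786452$.
\end{example}

\end{document}
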